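\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OL}{{\mathcal{O}_L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\HdR}{H_1^{\mathrm{dR}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}
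\DeclareMathOperator{\Nm}{Nm}

\title{Serre's Tensor Construction and Morita Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amir-Khosravi proved that the stack of principally polarized abelian schemes of
definite signature, with action by the integers of a CM field, is the tensor
product of a groupoid of hermitian lattices with a stack of CM abelian schemes.
We give a short proof. By Morita equivalence, such an abelian scheme is a Serre
construction on a lattice $M$ exactly when $\End(M)$ acts on it compatibly with
the involutions. These actions are parametrized by an \'etale scheme over the
base, and as $M$ varies these schemes form the required cover. The proof uses
neither the algebraicity nor the properness of the moduli stacks, nor the
potential good reduction of CM abelian varieties.
\end{abstract}

\maketitle

\section*{Introduction}

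Let $R$ be a ring with positive involution $*$, whose additive group is free of
finite rank. From an abelian scheme $A/S$ with an action
$\iota:R\hookrightarrow\End(A)$ and a finitely generated projective right
$R$-module $M$, Serre's construction makes the abelian scheme $M\otimes_RA$
with points $U\mapsto M\otimes_RA(U)$. We let $R$ act on $A^\vee$ by
$\iota^\vee(r)=\iota(r^*)^\vee$, and on $M^\vee=\Hom_R(M,R)$ by
$(fr)(m)=r^*f(m)$.

Suppose $M_\QQ$ is free of rank $n$ over $R_\QQ$. In a basis and its dual basis,
an $R$-linear map $h:M\to M^\vee$ has a matrix $G\in M_n(R_\QQ)$. One calls $h$
\emph{hermitian} if $G$ equals its conjugate transpose $G^*$, and
\emph{positive-definite} if moreover the operator $X\mapsto\frac12(GX+XG)$ on
hermitian matrices over $R_\RR$ has only positive eigenvalues. The two theorems
below are due to Amir-Khosravi \cite{AK}. The first is needed to state the
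second, which is the main one.

\begin{thmA}
Let $\lambda$ be an $R$-linear polarization of $A$. Then $h\otimes\lambda$ is a
polarization of $M\otimes_RA$ exactly when $h$ is hermitian and
positive-definite.
\end{thmA}

Now fix a CM field $K$ of degree $2g$, with ring of integers $\OO$, and a CM
type $\Phi$ with reflex field $L\subset\CC$. Put
\[
J=\ker\bigl(\OO\otimes\OL\to\CC^\Phi\bigr),\qquad
a\otimes b\mapsto(\varphi(a)b)_{\varphi\in\Phi}.
\]
For $n\geq1$ and a locally noetherian $\OL$-scheme $S$, let $\calM^n_\Phi(S)$ be
the groupoid of abelian schemes $B/S$ of relative dimension $ng$, equipped with
an $\OO$-action and an $\OO$-linear principal polarization, and subject to the
\emph{ideal condition} $J\Lie(B)=0$. Let $\Herm_n$ be the groupoid of projective
$\OO$-modules $M$ of rank $n$ equipped with a positive-definite hermitian
isomorphism $h:M\to M^\vee$. Here positivity amounts to $h(m)(m)$ being totally
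positive for $m\ne0$. We usually drop actions, polarizations and forms from the
notation.

For $M\in\Herm_n$ and $A\in\calM^1_\Phi(S)$, Theorem A makes
$M\otimes A=M\otimes_\OO A$ an object of $\calM^n_\Phi(S)$. This defines a functor
\[
\Sigma_S:\calT(S)=\Herm_n\otimes_{\Herm_1}\calM^1_\Phi(S)\longrightarrow\calM^n_\Phi(S),
\]
whose source is recalled in \S2. Write $\Herm_n\otimes\calM^1_\Phi$ for the
\'etale stackification of $S\mapsto\calT(S)$, and $\Sigma$ for the induced
morphism to $\calM^n_\Phi$.

\begin{thmB}
Suppose $\calM^1_\Phi(\CC)$ is non-empty.
\begin{enumerate}
\item The morphism $\Sigma:\Herm_n\otimes\calM^1_\Phi\to\calM^n_\Phi$ of stacks
over $\OL$ is an isomorphism.
\item The functor $\Sigma_S$ is an equivalence when $S$ is the spectrum of an
algebraically closed field.
\item For any locally noetherian $\OL$-scheme $S$, every $B\in\calM^n_\Phi(S)$
has the form $M\otimes A$ \'etale locally on $S$.
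\end{enumerate}
\end{thmB}

The proof in \cite{AK} starts by showing that $\calM^n_\Phi$ is an \'etale and
proper Deligne--Mumford stack over $\OL$. It obtains the morphisms from the
structure of the Hom scheme between two CM abelian schemes. It obtains the
objects from a classification over $\CC$ by skew-hermitian lattices, the
potential good reduction of CM abelian varieties, and a fibre product of stacks.
For imaginary quadratic $K$, the sheaf $\underline{\Hom}_\OO(A,B)$ is studied in
\cite[\S2.2]{BHKRY}, again using that the stacks are \'etale and proper, and the
case of elliptic curves is also treated in \cite[Ch.~2]{Gur}.

Our approach is to work with $B$ alone, and to cut $A$ out of $B$ at the end.
We show that $B$ has the form $M\otimes A$ exactly when it admits an action of
$\End_\OO(M)$ that takes adjoints to Rosati duals (Proposition \ref{morita}).
Such an action is a finite list of endomorphisms of $B$ satisfying some
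equations. One exists over $\CC$ for a suitable $M$, and endomorphisms
specialize and deform. The schemes parametrizing these actions therefore form an
\'etale cover of $S$, which gives (3). Full faithfulness needs no deformation
theory or complex analysis: it follows formally from $\End_\OO(A)=\OO$
(Proposition \ref{ff}).

Several ingredients are not new. Proposition \ref{morita} is an instance of
hermitian Morita theory \cite{FM}. The lifting argument of \S3.1 is Howard's
\cite{Ho1,Ho2}, as adapted to the ideal condition in \cite{AK}, and Lemma
\ref{free} goes back to \cite[Lemme 1.3]{Rap}. Lemma \ref{words} is a variant of
the normal form in \cite[\S2.2]{AK}. Theorem A, which extends a result of Serre
\cite{LS}, is deduced from Mumford's ampleness criterion as in \cite{AK}, with
minimal polynomials in place of the theory of Jordan algebras. We prove all of
these statements, and assume no result of \cite{AK}.

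\tableofcontents

\section{Serre Constructions}

In this section we prove Theorem A and then give a criterion for recognizing
Serre constructions. We use \emph{rigidity} throughout: over a connected base, a
homomorphism of abelian schemes that vanishes on one geometric fibre is zero
\cite[\S6.1]{GIT}.

\subsection{Duality}

If $M$ is the image of an idempotent matrix $e$ on $R^m$, then $M\otimes_RA$ is
the direct factor of $A^m$ cut out by $\iota(e)$. A natural isomorphism between
additive functors of $M$ extends from free modules to their summands. Hence
Serre's construction commutes with $\Lie$, and over $\CC$ with $H_1(-,\ZZ)$.

Identify $R^m$ with its dual by sending a column $y$ to $x\mapsto y^*x$. The dual
of a matrix $X$ is then $X^*$, and $\iota(X)^\vee=\iota^\vee(X^*)$. The same
principle gives
\[
(M\otimes_RA)^\vee=M^\vee\otimes_RA^\vee,\qquad
(f\otimes\phi)^\vee=f^\vee\otimes\phi^\vee .
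\]

\subsection{Polarizations}

By the \emph{roots} of an element of a finite-dimensional $\QQ$-algebra we mean
the complex roots of its minimal polynomial. Mumford's criterion
\cite[\S21, Application III]{Mum} reads as follows. Let $\lambda$ be a
polarization of an abelian variety, and $u$ an endomorphism such that $\lambda u$
is symmetric. Then $\lambda u$ is a polarization if and only if the roots of $u$
are positive real numbers.

\begin{proof}[Proof of Theorem A]
After scaling by a positive integer, the chosen basis of $M_\QQ$ gives an
injection $R^n\to M$ with finite cokernel, hence an isogeny $A^n\to M\otimes_RA$.
Symmetry and ampleness can both be tested after pulling back along an isogeny.
So we may assume $M=R^n$, and then $h\otimes\lambda=\lambda^n\iota(G)$, where
$\lambda^n$ is the product polarization. The dual of this map is
$\lambda^n\iota(G^*)$, so it is symmetric exactly when $G=G^*$.

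Assume $G=G^*$. By rigidity and the injectivity of $\iota$, the minimal
polynomial of $G$ is the least common multiple of those of the geometric fibres
of $\iota(G)$. So by Mumford's criterion, $h\otimes\lambda$ is a polarization
exactly when the roots of $G$ are positive. Left and right multiplication by $G$
commute, so each eigenvalue of $X\mapsto\frac12(GX+XG)$ is the average of two
roots of $G$. Each root is itself an eigenvalue, on the subspace $\RR[G]$. Thus
the roots are positive exactly when $h$ is positive-definite.
\end{proof}

\subsection{Homomorphisms}

From now on, base schemes are locally noetherian over $\OL$, and $M,N$ are
finitely generated projective $\OO$-modules.

\begin{lemma}\label{hom}
Let $S$ be connected and $(A,\lambda)\in\calM^1_\Phi(S)$.
\begin{enumerate}
\item[(a)] The map $\Hom_\OO(M,N)\to\Hom_\OO(M\otimes A,N\otimes A)$,
$f\mapsto f\otimes1$, is bijective.
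\item[(b)] If $M$ has rank $n$, each $\OO$-linear principal polarization of
$M\otimes A$ equals $h\otimes\lambda$ for a unique $h$, and $(M,h)\in\Herm_n$.
\item[(c)] For $M,N\in\Herm_n$, the morphisms $M\otimes A\to N\otimes A$ in
$\calM^n_\Phi(S)$ are the maps $f\otimes1$ with $f$ an isometry.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a geometric point $s$ and a prime $\ell$ invertible at $s$. On the rational
Tate module $V_\ell(A_s)$, a generator of $K/\QQ$ has a rational characteristic
polynomial of degree $2g$ \cite[\S19]{Mum}, which must be its minimal polynomial.
So $V_\ell(A_s)$ is free of rank one over $K\otimes\QQ_\ell$, and
$\End_\OO(A_s)\otimes\QQ_\ell$ embeds in $K\otimes\QQ_\ell$. Therefore
$\End_\OO(A_s)$ is an order of $K$ containing $\OO$. By rigidity
$\End_\OO(A)=\OO$, and (a) follows by additivity.

For (b), let $\mu$ be the polarization. By (a), the isomorphism
$(1\otimes\lambda^{-1})\mu:M\otimes A\to M^\vee\otimes A$ equals $h\otimes1$ for
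a unique isomorphism $h$, and Theorem A applies. Part (c) follows from (a) and
(b), since $f\otimes1$ pulls $h'\otimes\lambda$ back to
$(f^\vee h'f)\otimes\lambda$.
\end{proof}

\subsection{Morita equivalence}

Let $(M,h)\in\Herm_n$. The ring $E=\End_\OO(M)$ has the adjoint involution
$e^*=h^{-1}e^\vee h$.

\begin{defn}
An \textbf{$M$-structure} on $(B,\mu)\in\calM^n_\Phi(S)$ is a homomorphism of
$\OO$-algebras $\rho:E\to\End_\OO(B)$ such that
\begin{equation}\label{star}
\mu\,\rho(e^*)=\rho(e)^\vee\mu\qquad\text{for all }e\in E.
\end{equation}
\end{defn}

\begin{prop}\label{morita}
An object $B\in\calM^n_\Phi(S)$ is isomorphic to $M\otimes A$ for some
$A\in\calM^1_\Phi(S)$ if and only if it admits an $M$-structure.
\end{prop}

\begin{proof}
On $M\otimes A$, the map $e\mapsto e\otimes1$ is an $M$-structure.

Conversely, let $\rho$ be an $M$-structure on $(B,\mu)$. Let $M'=\Hom_\OO(M,\OO)$
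with its usual, unconjugated, $(\OO,E)$-bimodule structure. It is finitely
generated and projective over $E$, and $M\otimes_\OO M'\cong E$ and
$M'\otimes_EM\cong\OO$. Serre's construction is associative, as one sees on
points. So $M\otimes_\OO-$ is an equivalence from abelian schemes with
$\OO$-action to abelian schemes with $E$-action, with quasi-inverse
$M'\otimes_E-$. Putting $A=M'\otimes_EB$, we get
\[
B=M\otimes A,\qquad\rho(e)=e\otimes1 .
\]
Since $B$ is isogenous to $A^n$, the relative dimension of $A$ is $g$. Since
$\OO$ is a summand of a power of $M$, the scheme $A$ is an $\OO$-linear direct
factor of a power of $B$, and so satisfies the ideal condition.

Condition \eqref{star} says that the isomorphism
$(h^{-1}\otimes1)\mu:M\otimes A\to M\otimes A^\vee$ commutes with $E$. It is
therefore $1\otimes\lambda$ for an $\OO$-linear isomorphism $\lambda:A\to A^\vee$.
Thus $\mu=h\otimes\lambda$, and it remains to see that $\lambda$ is a
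polarization.

Take $0\neq m\in M$. The map $A\to B$, $x\mapsto m\otimes x$, is finite, because
some linear form on $M$ sends $m$ to a non-zero integer. Pulling back $\mu$ shows
that $\lambda\iota(c)$ is a polarization, where $c=h(m)(m)$. The element
$c'=\Nm_{K/\QQ}(c)/c$ of $\OO$ is totally positive. By Theorem A in rank one,
$\lambda\iota(c)\iota(c')=\Nm_{K/\QQ}(c)\lambda$ is a polarization, and hence so
is $\lambda$.
\end{proof}

\section{The Tensor Product Groupoid}

In this section we recall the groupoid $\calT(S)$ and deduce from Lemma
\ref{hom} that $\Sigma_S$ is fully faithful for connected $S$.

\subsection{Definitions}

We write $\fa,\fb$ for objects of $\Herm_1$, and $M\fa$, $\fa A$ for
$M\otimes\fa$, $\fa\otimes A$. The canonical associativity and unit isomorphisms
of these products are suppressed. The objects of $\calT(S)$ are symbols
$M\boxtimes A$, with $M\in\Herm_n$ and $A\in\calM^1_\Phi(S)$. Its morphisms are
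generated by symbols $f\boxtimes\phi$, for morphisms $f$ and $\phi$ in the two
factors, together with isomorphisms
\[
\alpha_{M,\fa,A}:M\fa\boxtimes A\longrightarrow M\boxtimes\fa A
\]
and their inverses. The relations say that $\boxtimes$ is a bifunctor, that
$\alpha$ is natural in all three variables, and that
\begin{equation}\label{pent}
\alpha_{M,\fb\fa,A}=\alpha_{M,\fb,\fa A}\circ\alpha_{M\fb,\fa,A},\qquad
\alpha_{M,\OO,A}=1 .
\end{equation}
The functor $\Sigma_S$ replaces $\boxtimes$ by $\otimes$, and $\alpha$ by the
associativity isomorphism.

\subsection{The morphisms}

Given $\fa$ and morphisms $f:M\to N\fa$ and $\phi:\fa A\to A'$, put
\[
[f,\phi]_\fa=(1\boxtimes\phi)\circ\alpha_{N,\fa,A}\circ(f\boxtimes1):
M\boxtimes A\longrightarrow N\boxtimes A' .
\]
If there is an isometry $u:\fa\to\OO$, then naturality and \eqref{pent} give
\begin{equation}\label{pure}
[f,\phi]_\fa=\bigl((1\otimes u)f\bigr)\boxtimes\bigl(\phi\,(u\otimes1)^{-1}\bigr).
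\end{equation}

\begin{lemma}\label{words}
Every morphism of $\calT(S)$ has the form $[f,\phi]_\fa$.
\end{lemma}

\begin{proof}
These morphisms include $f\boxtimes\phi=[f,\phi]_\OO$ and
$\alpha_{N,\fa,A}=[1,1]_\fa$. They are closed under composition, since naturality
and \eqref{pent} give
\[
[f',\phi']_\fb\circ[f,\phi]_\fa=
\bigl[(f'\otimes1_\fa)f,\ \phi'(1_\fb\otimes\phi)\bigr]_{\fb\fa}.
\]
It remains to treat the inverse of $\alpha=\alpha_{N,\fa,A}$. Let $\fb$ be the
inverse module of $\fa$ with the inverse form, so that $\fb\fa\cong\OO$ in
$\Herm_1$. Choose isomorphisms $f':N\to N\fa\fb$ and $\phi':\fb\fa A\to A$. By
the composition formula and \eqref{pure}, $[f',\phi']_\fb\circ\alpha$ has the
form $f\boxtimes\phi$. Hence
$\alpha^{-1}=(f^{-1}\boxtimes\phi^{-1})\circ[f',\phi']_\fb$.
\end{proof}

\begin{prop}\label{ff}
If $S$ is connected, then $\Sigma_S$ is fully faithful.
\end{prop}

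\begin{proof}
A functor between groupoids is faithful if it is injective on automorphism
groups. Let $[f,\phi]_\fa$ be an automorphism of $M\boxtimes A$. By Lemma
\ref{hom}(c), $\phi:\fa A\to A$ equals $u\otimes1$ for an isometry
$u:\fa\to\OO$. By \eqref{pure} the automorphism has the form $f_0\boxtimes1$. Its
image $f_0\otimes1$ is the identity only if $f_0=1$.

For fullness, let $\Psi:M\otimes A\to N\otimes A'$ be a morphism in
$\calM^n_\Phi(S)$. The scheme $A'$ is an $\OO$-linear direct factor of a power
of $N\otimes A'$, hence of some $M^r\otimes A$. By Lemma \ref{hom}(a), the
corresponding idempotent comes from an idempotent on $M^r$. If $\fa$ is the image
of the latter, we obtain an $\OO$-linear isomorphism $\phi:\fa A\to A'$.
Comparing dimensions shows that $\fa$ has rank one, and Lemma \ref{hom}(b) gives
it a form for which $\phi$ is a morphism in $\calM^1_\Phi(S)$. By Lemma
\ref{hom}(c), the map $(1\otimes\phi)^{-1}\Psi:M\otimes A\to N\fa\otimes A$ equals
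$f\otimes1$ for an isometry $f$. Thus $\Psi=\Sigma_S([f,\phi]_\fa)$.
\end{proof}

\section{Application to the Moduli Stack}

By Proposition \ref{morita}, what is left is to find $M$-structures \'etale
locally. We show that they are parametrized by \'etale schemes, and then that
these schemes cover the base.

\subsection{The ideal condition}

Let $a\in\OO$ generate $K$ over $\QQ$. The polynomial
$q(x)=\prod_{\varphi\in\Phi}(x-\varphi(a))$ has coefficients in $\OL$, and $q(a)$
generates the ideal $J_\QQ$ of $K\otimes L$. So the torsion-free $\OL$-module
$(\OO\otimes\OL)/J$ is projective of rank $g$. Let $\bar J$ be the image of $J$
under conjugation on the factor $\OO$. Then $\bar JJ=0$, since this product
vanishes under all the $\OL$-algebra maps $\OO\otimes\OL\to\CC$.

\begin{lemma}\label{free}
If $X$ is an abelian variety with $\OO$-action over a field $k$, then $\HdR(X)$
is free over $\OO\otimes k$.
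\end{lemma}

\begin{proof}
As $\OO\otimes k$ is artinian, it suffices to show that the module is projective
of constant rank, and we may assume $k$ algebraically closed. In characteristic
zero put $\Lambda=k$ and $D=\HdR(X)$. Otherwise put $\Lambda=W(k)$, and let $D$ be
the dual of $H^1_{\mathrm{cris}}(X/\Lambda)$. In both cases $D$ is free over
$\Lambda$ and $D\otimes_\Lambda k=\HdR(X)$. The ring $\OO\otimes\Lambda$ is a
product of fields or of discrete valuation rings, so $D$ is projective over it.
The characteristic polynomial of $a$ on $D$ has rational coefficients, by
comparison with singular homology or by \cite[Ch.~V]{Dem}. It is therefore a
power of the minimal polynomial of $a$, so the rank of $D$ is constant.
\end{proof}

Let $T\to T_0$ be a surjection of artinian local $\OL$-algebras with square-zero
kernel. We recall the Grothendieck--Messing theorem (\cite[Ch.~V, \S4]{Gro},
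\cite[\S2.1.6]{Lan}). To an abelian scheme $X_0/T_0$ it attaches, additively and
functorially, a free $T$-module $D(X_0)$ lifting $\HdR(X_0)$, which is identified
with $\HdR(X)$ for every lift $X/T$. Write $\Fil(X)$ for the kernel of
$\HdR(X)\to\Lie(X)$. Then $X\mapsto(X_0,\Fil(X))$ is an equivalence from abelian
schemes over $T$ to pairs consisting of an abelian scheme $X_0/T_0$ and a direct
summand of $D(X_0)$ lifting $\Fil(X_0)$.

Let $\calA(T)$ be the category of abelian schemes over $T$ with an $\OO$-action
satisfying the ideal condition. Its morphisms are all $\OO$-linear homomorphisms.

\begin{prop}\label{lift}
The reduction functor $\calA(T)\to\calA(T_0)$ is an equivalence. Every object of
$\calM^n_\Phi(T_0)$ lifts to $\calM^n_\Phi(T)$.
\end{prop}

\begin{proof}
Let $X_0\in\calA(T_0)$ and $D=D(X_0)$. Lift to $D$ a basis given by Lemma
\ref{free} over the residue field. This gives a surjection
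$(\OO\otimes T)^r\to D$ between free $T$-modules of the same rank, hence an
isomorphism. So $D/JD$ is free over $T$ of rank $rg=\dim X_0$, and $JD$ is the
only direct summand of corank $\dim X_0$ containing $JD$. The same holds over
$T_0$, so $\Fil(X_0)=J\HdR(X_0)$, and $JD$ lifts $\Fil(X_0)$.

The $\OO$-stable summand $JD$ thus defines a lift of $X_0$ to $\calA(T)$, and
every lift $X\in\calA(T)$ has $\Fil(X)=JD$. All $\OO$-linear homomorphisms respect
these summands, which proves the first claim.

For $X\in\calA(T)$, the module $\Lie(X^\vee)$ is the $T$-dual of $\Fil(X)=JD$,
with the conjugate $\OO$-action. Since $\bar JJ=0$, we have $X^\vee\in\calA(T)$.
So an $\OO$-linear principal polarization of $X_0$ lifts uniquely to an
$\OO$-linear isomorphism $X\to X^\vee$. The lift is symmetric by uniqueness, and
ampleness is a condition on the closed fibre.
\end{proof}

\subsection{The objects}

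For $B\in\calM^n_\Phi(S)$ and $M\in\Herm_n$, let $P_M(B)$ be the functor sending
an $S$-scheme $U$ to the set of $M$-structures on $B_U$. Its formation commutes
with base change.

\begin{prop}\label{etale}
The functor $P_M(B)$ is represented by an \'etale $S$-scheme.
\end{prop}

\begin{proof}
Being polarized, $B$ is projective locally on $S$. By the theory of Hilbert
schemes \cite[\S4]{FGA}, the functor $U\mapsto\End(B_U)$ is represented by a
separated $S$-scheme locally of finite type. An $M$-structure is given by its
values on a $\ZZ$-basis of $E$, subject to finitely many equations. So $P_M(B)$
is a closed subscheme of a fibre power of that scheme.

For $T\to T_0$ as above, with $\Spec T$ over $S$, Proposition \ref{lift} gives
$\End_\OO(B_T)=\End_\OO(B_{T_0})$. By rigidity, \eqref{star} can be checked over
$T_0$. Thus $P_M(B)(T)\to P_M(B)(T_0)$ is bijective. This is the infinitesimal
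criterion for \'etaleness, for which artinian local rings suffice
\cite[IV, \S17.14]{EGA}.
\end{proof}

\begin{prop}\label{cover}
Suppose $\calM^1_\Phi(\CC)$ is non-empty. For each field $k$ over $\OL$ and each
$B\in\calM^n_\Phi(k)$, there is an $M\in\Herm_n$ such that the scheme $P_M(B)$ is
non-empty.
\end{prop}

\begin{proof}
Whether a $k$-scheme is empty does not change under extension of $k$.

\emph{The case $k=\CC$, with the given embedding of $L$.}
If $X/\CC$ satisfies the ideal condition, then $q(a)$ kills $\Lie(X)$, so
$K\otimes\CC$ acts on $\Lie(X)$ through $\CC^\Phi$. The map
$K\otimes\RR\to\CC^\Phi$ is bijective. Hence multiplication by $i$ on
$\Lie(X)=H_1(X,\ZZ)\otimes\RR$ is the action of an element of $K\otimes\RR$ that
does not depend on $X$. For $A\in\calM^1_\Phi(\CC)$ we conclude that
\[
M:=\Hom_\OO(A,B)=\Hom_\OO\bigl(H_1(A,\ZZ),H_1(B,\ZZ)\bigr).
\]
The $\OO$-module $H_1(A,\ZZ)$ is invertible. So $M$ is projective of rank $n$,
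and the evaluation map $M\otimes A\to B$ is bijective on $H_1$, hence an
isomorphism. Lemma \ref{hom}(b) gives $M$ a form for which this is an isomorphism
in $\calM^n_\Phi(\CC)$. Thus $B$ has an $M$-structure.

\emph{Characteristic zero.}
The object $B$ is defined over a subfield of $k$ that is finitely generated over
$L$. This subfield embeds in $\CC$ over $L$, so the first case applies.

\emph{Characteristic $p$.}
We may assume $k$ algebraically closed. Let $\fp$ be the kernel of $\OL\to k$,
and put $W=\widehat{\OO}_{L,\fp}\otimes_{W(\OL/\fp)}W(k)$. This is a complete
discrete valuation ring of characteristic zero with residue field $k$.
Proposition \ref{lift} lifts $B$ compatibly to all artinian quotients of $W$. On
each lift, pulling back the Poincar\'e bundle along the graph of the polarization
gives an ample line bundle, and these are compatible. By Grothendieck's existence
theorem \cite[III, \S5.4]{EGA}, the lifts come from a principally polarized
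abelian scheme $\widetilde B/W$ with $\OO$-action. It satisfies the ideal
condition, because it does so modulo every power of the maximal ideal.

By the previous case, some $P_M(\widetilde B)$ has non-empty generic fibre. So
$\widetilde B$ acquires an $M$-structure over a finite extension of the fraction
field of $W$. The valuation ring $W'$ of this extension has residue field $k$.
For an abelian scheme over a discrete valuation ring, every endomorphism of the
generic fibre extends uniquely \cite[\S1.2, Prop.~8]{BLR}. The $M$-structure
therefore extends over $W'$, and reduces to one on $B$.
\end{proof}

\subsection{Passing to stacks}

\begin{proof}[Proof of Theorem B]
Let $B\in\calM^n_\Phi(S)$. As $M$ runs over the isomorphism classes in $\Herm_n$,
the schemes $P_M(B)$ are \'etale over $S$ by Proposition \ref{etale}, and cover
$S$ by Proposition \ref{cover}. Over $P_M(B)$ there is a tautological
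$M$-structure, so there $B$ has the form $M\otimes A$ by Proposition
\ref{morita}. This proves (3).

An \'etale cover of the spectrum of an algebraically closed field has a section.
So (2) follows from (3) and Proposition \ref{ff}.

Finally, $\calM^n_\Phi$ is a stack for the \'etale topology, since the canonical
ample bundle of a polarized abelian scheme makes descent effective. A locally
noetherian scheme is the disjoint union of its connected components, which are
open. So by Proposition \ref{ff}, the functor $\calT\to\calM^n_\Phi$ induces
isomorphisms on the sheafifications of the presheaves of morphisms. By (3) it is
locally essentially surjective. These two properties characterize the
stackification of $\calT$ \cite[Tag 02ZN]{Stacks}, which proves (1).
\end{proof}

\section*{Final Remarks}

The hypothesis on $\calM^1_\Phi(\CC)$ enters only in the complex case of
Proposition \ref{cover}. The CM abelian variety chosen there is never descended
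to a number field or reduced modulo a prime. Over every other base, the CM
abelian scheme is obtained from $B$ as $M'\otimes_EB$.

Connectedness cannot be dropped from Proposition \ref{ff} when $n\geq2$. Its
proof shows that an automorphism of $M\boxtimes A$ is given on the components of
$S$ by isometries of $M$ that are proportional to one another. So an automorphism
of $A^n$ that is the identity on one component, and swaps two factors on another,
appears only after stackification.

\end{document}
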